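\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{Tight Bounds for Small-Support Nash Equilibria in Sparse Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the search for a Nash equilibrium with supports of size at most $k$ in a bimatrix game. Hermelin, Huang, Kratsch, and Wahlstr\"om solved it in time $\ell^{O(k\ell)}$, up to a polynomial factor, when all rows and columns of both payoff matrices have at most $\ell$ non-zero entries. We show that half of this assumption suffices. If the payoff of each strategy depends on at most $\ell$ opposing strategies, then time $(14k\ell)^{2k}$ is enough, and the constant $2$ in the exponent is optimal under SETH for every $\ell\ge3$. If each strategy also affects at most $d$ payoffs, then time $(14\ell\min\{d,k\})^{2k}$ is enough. Under ETH this is optimal for all $\ell,d\ge4$, up to an absolute constant in the exponent. A single dense row makes the problem W[1]-hard.
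\end{abstract}

\section{Introduction}

Computing a Nash equilibrium is PPAD-complete~\cite{DGP}, even for two players~\cite{CDT}. One way to cope with this is to look for equilibria in which each player uses few strategies. Call an equilibrium a \emph{$k$-equilibrium} if both supports have size at most $k$, and let \textsc{Small Nash} be the problem of finding a $k$-equilibrium in a given bimatrix game $\G=(A,B)$, or reporting that there is none. For an $n\times n$ game, it can be solved with about $n^{2k}$ linear programs, one for each pair of supports. Estivill-Castro and Parsa~\cite{EP} proved that it is W[2]-hard with parameter $k$, so a fixed-parameter algorithm has to rely on some structure in the game.

Sparsity is a well-studied structure of this kind. A game is \emph{$\ell$-sparse} if no row or column of $A$ or $B$ has more than $\ell$ non-zero entries. Sparsity alone does not help. Chen, Deng, and Teng~\cite{CDTsparse} showed that $10$-sparse games are PPAD-hard, and Batziou, Fearnley, Ghosh, and Savani~\cite{BFGS} recently extended this to $3$-sparse win-lose games. Hermelin, Huang, Kratsch, and Wahlstr\"om showed that the two restrictions together do help. Throughout, $|\G|$ is the encoding length of $\G$.

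\begin{theorem}[\cite{HHKW}]\label{thm:old}
\textsc{Small Nash} can be solved in $\ell^{O(k\ell)}\cdot|\G|^{O(1)}$ time in $\ell$-sparse games.
\end{theorem}

For non-negative payoffs they obtained $\ell^{O(k)}$. Their method enumerates connected subgraphs of a bounded-degree graph, and so it uses the sparsity of both rows and columns. Sumita, Kakimura, and Makino~\cite{SKM} later gave a fixed-parameter algorithm for the more general linear complementarity problem, with row sparsity, column sparsity, and support size all taken as parameters.

We separate the two kinds of sparsity. A game is \emph{$(\ell,d)$-sparse} if each row of $A$ and each column of $B$ has at most $\ell$ non-zero entries, and each column of $A$ and each row of $B$ has at most $d$. Thus the payoff of a strategy depends on at most $\ell$ opposing strategies, and a strategy affects at most $d$ opposing payoffs. We allow $d=\infty$, and then call the game \emph{one-sided sparse}. Our first result improves the running time of Theorem~\ref{thm:old} and removes the need for any bound on $d$.

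\begin{theorem}\label{thm:alg}
For all $\ell\ge1$ and $1\le d\le\infty$, \textsc{Small Nash} can be solved in
$(14\,\ell\min\{d,k\})^{2k}\cdot|\G|^{O(1)}$ time in $(\ell,d)$-sparse games.
\end{theorem}

For $\ell$-sparse games the first factor is at most $(4\ell)^{4k}$. In that special case, a bound of the form $\ell^{O(k)}$ can also be derived from the connectivity lemmas of~\cite{HHKW} by working in the square of their graph. The one-sided case needs a different argument, and we branch on small infeasible systems supplied by Helly's theorem. The closest precedent is the work of Damaschke~\cite{Dam}, who gave branching algorithms for sparse solutions of row-sparse linear equations. It matters here that $k$ is an upper bound: prescribing the support size exactly makes the one-sided problem W[1]-hard (Remark~\ref{rem:exact}).\footnote{Sumita et al.\ report that their complementarity problem becomes intractable when any of its three parameters is dropped. We have not compared their exact formulation or running time with ours, and use none of their results.}

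For one-sided sparse games, Theorem~\ref{thm:alg} replaces the $n$ in $n^{2k}$ by $O(k\ell)$. Could the factor $k$ be removed, or the exponent lowered? Our second result shows that under the Strong Exponential Time Hypothesis (SETH), the exponents of both $k$ and $\ell$ are optimal.

\begin{theorem}\label{thm:seth}
Assume \textnormal{SETH}, and let $\varepsilon>0$. In $(\ell,\infty)$-sparse games, \textsc{Small Nash} cannot be solved
\begin{enumerate}[(i)]
\item in $k^{(2-\varepsilon)k}\cdot|\G|^{O(1)}$ time, for any fixed $\ell\ge3$;
\item in $f(k)\,\ell^{(2-\varepsilon)k}\cdot|\G|^{O(1)}$ time, for any function $f$.
\end{enumerate}
\end{theorem}

The range $\ell\ge3$ is best possible, since $4^k\cdot|\G|^{O(1)}$ time suffices for $\ell=2$ (Proposition~\ref{prop:two}). Our third result shows that under the Exponential Time Hypothesis (ETH), the dependence on $d$ is also necessary.

\begin{theorem}\label{thm:eth}
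Assume \textnormal{ETH}. There is an absolute constant $\gamma>0$ such that for every fixed $\ell\ge4$ and $4\le d\le\infty$, \textsc{Small Nash} cannot be solved in $(\ell\min\{d,k\})^{\gamma k}\cdot|\G|^{O(1)}$ time in $(\ell,d)$-sparse games.
\end{theorem}

In particular, the right bound in the setting of Theorem~\ref{thm:old} is $\ell^{\Theta(k)}$. For finite $d$ we do not determine the optimal constant in the exponent.

Our last result shows that the remaining sparsity assumption tolerates no exception.

\begin{theorem}\label{thm:dense}
\textsc{Small Nash} is \textnormal{W[1]}-hard with parameter $k$ in games that become $(2,2)$-sparse when one row of $A$ is set to zero. This holds even if the graph of the game is planar and has treewidth two.
\end{theorem}

Hermelin et al.\ also gave a fixed-parameter algorithm for games of locally bounded treewidth, with the number of distinct payoffs as a second parameter. By Theorem~\ref{thm:dense}, that parameter cannot be dropped unless FPT${}={}$W[1].

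Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:sys} shows how to turn linear systems into games. Sections~\ref{sec:seth}, \ref{sec:eth}, and~\ref{sec:dense} prove Theorems~\ref{thm:seth}, \ref{thm:eth}, and~\ref{thm:dense}.

\section{Preliminaries}\label{sec:pre}

Let $A$ and $B$ be rational matrices with row set $V_r$ and column set $V_c$. We call the elements of the disjoint union $V=V_r\cup V_c$ \emph{strategies}, and fix an order on them. The \emph{graph of the game} joins row $i$ to column $j$ if $A_{ij}\ne0$ or $B_{ij}\ne0$.

For a vector of weights $z=(x,y)\in\R^V_{\ge0}$, the \emph{payoff} of a row $i$ is $\pi_i(z)=(Ay)_i$, and that of a column $j$ is $\pi_j(z)=(x^TB)_j$. We often specify a game by listing these linear forms. Let $\In(i)$ be the set of strategies with a non-zero coefficient in $\pi_i$, and let $\In(H)=\bigcup_{i\in H}\In(i)$. In an $(\ell,d)$-sparse game each set $\In(i)$ has size at most $\ell$, and each strategy lies in at most $d$ of these sets.

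A strategy $i$ is \emph{played} if $z_i>0$, and the played strategies form the \emph{support} of $z$. The standard best-response condition is unchanged when $x$ and $y$ are multiplied by positive numbers. We therefore do not insist that the weights sum to one, and use the condition in the following form.

\begin{lemma}\label{lem:br}
A non-negative vector $z=(x,y)$ with $x,y\ne0$ is an equilibrium if and only if there are numbers $u_r,u_c$ such that $\pi_i(z)\le u(i)$ for all $i\in V$, with equality whenever $i$ is played. Here $u(i)=u_r$ for rows and $u(i)=u_c$ for columns.
\end{lemma}

We call $u_r$ and $u_c$ the payoffs of the two players. \emph{Helly's theorem} states that an inclusion-minimal finite family of convex sets in $\R^s$ with empty intersection has at most $s+1$ members.

ETH states that for some $\delta>0$, $3$-SAT on $N$ variables cannot be solved in $O(2^{\delta N})$ time. SETH states that for every $\delta>0$ there is a $q$ such that $q$-SAT cannot be solved in $O(2^{(1-\delta)N})$ time~\cite{IP}. We write $[m]=\{1,\dots,m\}$, and logarithms are to base two.

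\section{Sparse Games}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. The plan is to grow a subset $S$ of the unknown support. At each step, a linear program either gives an equilibrium inside $S$, or gives a short list of strategies of which one must be added.

The algorithm tries every row $a$ and column $b$ as the first two elements, so fix such a pair. Call $S\subseteq V$ \emph{admissible} if it contains $a$ and $b$, and has at most $k$ strategies of each player. For such a set let
\[
\Omega_S=\{(z,u_r,u_c): z\ge0,\ z_a=z_b=1,\ z_j=0\text{ for }j\notin S\}.
\]
This is a convex set of dimension $|S|$. For $i\in V$, let $C_i\subseteq\Omega_S$ be defined by $\pi_i(z)=u(i)$ if $i\in S$, and by $\pi_i(z)\le u(i)$ otherwise.

We say that $S$ \emph{touches} $i$ if $i\in S$ or $\In(i)\cap S\ne\emptyset$. Let $R(S)$ consist of the touched strategies, together with the first untouched row and the first untouched column, if they exist. All untouched strategies of one player give the same condition $u(i)\ge0$. Hence $\bigcap_{i\in R(S)}C_i=\bigcap_{i\in V}C_i$.

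\begin{lemma}\label{lem:helly}
Given an admissible set $S$, one can find in polynomial time either an equilibrium with support inside $S$, or a set $H\subseteq R(S)$ with $|H|\le|S|+1$ such that every equilibrium whose support contains $S$ plays a strategy in $\In(H)\setminus S$.
\end{lemma}

\begin{proof}
Test by linear programming whether $\bigcap_{i\in R(S)}C_i$ is empty. Any point in it is an equilibrium by Lemma~\ref{lem:br}. If it is empty, discard indices one at a time to obtain a minimal $H\subseteq R(S)$ with $\bigcap_{i\in H}C_i=\emptyset$. Helly's theorem gives $|H|\le|S|+1$.

Let $z^*$ be an equilibrium whose support contains $S$, scaled so that $z^*_a=z^*_b=1$, and let $u^*_r,u^*_c$ be its payoffs. Obtain $z$ by setting all weights outside $S$ to zero. If $z^*$ played nothing in $\In(H)\setminus S$, then $\pi_i(z)=\pi_i(z^*)$ would hold for all $i\in H$. The point $(z,u_r^*,u_c^*)$ would then lie in $\bigcap_{i\in H}C_i$, a contradiction. \qed
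\end{proof}

The algorithm starts with $S=\{a,b\}$ and applies Lemma~\ref{lem:helly} to each set that it generates. If it obtains an equilibrium, it stops. Otherwise it generates the admissible sets $S\cup\{j\}$ with $j\in\In(H)\setminus S$. No set is processed twice.

\begin{lemma}\label{lem:count}
At most $2k\,(14\,\ell\min\{d,k\})^{2k}$ sets are generated.
\end{lemma}

\begin{proof}
A set of size $s$ generates at most $(s+1)\ell$ sets. So there are at most $s!\,\ell^s$ sets of size $s$, and at most $2k(2k\ell)^{2k}$ in total.

Now let $d$ be finite. An admissible set touches at most $k(d+1)$ strategies of each player. Let $F$ consist of the first $k(d+1)+1$ strategies of each player (or all of them, if there are fewer), and let $F(S)$ be the union of $F$ with the strategies touched by $S$. Then $R(S)\subseteq F(S)$, and $F(S)$ is monotone in $S$.

We encode a generated set $S$ by a binary string. Start with $S'=\{a,b\}$. As long as possible, take the first strategy in $\In(F(S'))\setminus S'$ that has not been examined, write one bit to say whether it lies in $S$, and if so add it to $S'$. At the end $S'=S$. Indeed, otherwise the element of $S\setminus S'$ that the algorithm added first would lie in $\In(F(S'))$, and would have been added to $S'$. Thus the string determines $S$.

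The string has at most $2k$ ones, and length at most $\ell(4k(d+1)+2)\le10k\ell d$. After padding with zeros, the number of such strings is at most
\[
\sum_{s\le2k}\binom{10k\ell d}{s}\le(5e\ell d)^{2k}\le(14\ell d)^{2k}.
\]
\qed
\end{proof}

Suppose that some $k$-equilibrium plays $a$ and $b$. By Lemma~\ref{lem:helly}, each generated subset of its support either yields an equilibrium or generates a larger subset of that support. Hence the algorithm finds a $k$-equilibrium. Together with Lemma~\ref{lem:count}, this proves Theorem~\ref{thm:alg}.

\subsection{Two Faster Cases}

The factor $\min\{d,k\}$ is needed only when $\ell\ge3$ and some payoffs are negative.

\begin{proposition}\label{prop:two}
In $(\ell,\infty)$-sparse games, \textsc{Small Nash} can be solved in $4^k\cdot|\G|^{O(1)}$ time if $\ell\le2$, and in $(e\ell)^{2k}\cdot|\G|^{O(1)}$ time if $A$ and $B$ are non-negative.
\end{proposition}

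\begin{proof}
Let $\ell\le2$. An equilibrium that plays $a$ and $b$ can be scaled so that $u_r,u_c\in\{-1,0,1\}$, with $z_b=1$ if $u_r=0$, and $z_a=1$ if $u_c=0$. Run the algorithm for each of the nine cases, treating these quantities as constants instead of imposing $z_a=z_b=1$. A feasible point still has $x,y\ne0$, because $\pi_a(z)=u_r$ and $\pi_b(z)=u_c$.

Write the conditions for $S$, including $z_j\ge0$, as inequalities. If they are infeasible, take a minimal infeasible subsystem, say with $p$ inequalities in which $s$ unknowns occur. Then $p\le s+1$ by Helly's theorem. Each unknown occurs in at least two inequalities, since otherwise its inequality could be satisfied after all the others. Each inequality involves at most two strategies of $V$. So the subsystem involves at most $2p-2s\le2$ strategies outside $S$. As in Lemma~\ref{lem:helly}, it suffices to branch on these, and the depth is at most $2k$.

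Now let $A$ and $B$ be non-negative, and let $S^*\ni a,b$ be the support of a $k$-equilibrium. Let $S$ be the smallest set with $a,b\in S$ and $\In(S)\cap S^*\subseteq S$. Removing all weight outside $S$ preserves the payoffs of the strategies in $S$ and raises no payoff, so $S$ supports an equilibrium. Encode $S$ as in Lemma~\ref{lem:count}, with $\In(S')$ in place of $\In(F(S'))$. The string has length at most $2k\ell$ and at most $2k$ ones. We decode all of the at most $(e\ell)^{2k}$ such strings, and test each set by linear programming. \qed
\end{proof}

\section{Games from Linear Systems}\label{sec:sys}

The next two lower bounds are easier to describe with linear constraints than with payoff matrices. This section provides the translation.

\begin{definition}
A \emph{system} consists of non-negative variables, divided into two \emph{sides} $X$ and $Y$, and constraints $f\le0$, where each $f$ is a rational affine function of the variables on one side. A variable may have a \emph{guard}, which is one of the constraints on the opposite side. Different variables have different guards. A \emph{solution} satisfies all constraints, and satisfies the guard of each positive variable with equality.
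\end{definition}

The \emph{width} of a constraint is its number of non-zero terms, counting the constant term. The width of a system is the largest width of a constraint. A system is \emph{bounded} if, once the constant terms are deleted, no non-zero non-negative vector satisfies all constraints. This holds, for instance, if every variable has an upper bound.

An equation stands for two constraints. A sum of $p$ variables with non-negative coefficients can be computed in width $3$, using $p$ new variables for its partial sums. A \emph{switch} is a pair of variables $w\in X$ and $w'\in Y$, where $w$ has the guard $w'\le1$ and $w'$ has the guard $w\le1$. In a solution, $w=w'\in\{0,1\}$. We therefore treat a switch as one Boolean variable that is available on both sides.

Given a bounded system and integers $1\le h\le k$, we build a game as follows. The side $X$ belongs to the row player and $Y$ to the column player.
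\begin{enumerate}
\item Add $h$ \emph{anchors} $o_1,\dots,o_h$ to each side, with the constraints $o_1\le o_2\le\dots\le o_h\le o_1$ if $h\ge2$. Homogenize each constraint by multiplying its constant term by an anchor on its side. Spread the non-zero constant terms evenly over the anchors.
\item Each variable and each anchor is a strategy. A variable with homogenized guard $f\le0$ has payoff $f$. Other variables and anchors have payoff $0$.
\item For each homogenized constraint $f\le0$ on one player's side, the other player has an \emph{alarm} strategy with payoff $2f$.
\item Each alarm $a$ \emph{feeds a cycle} of new strategies $p_1,\dots,p_{2k+2}$. These alternate between the players, starting with the player who does not own $a$. Their payoffs are $\pi_{p_1}=z_a+z_{p_{2k+2}}$ and $\pi_{p_{i+1}}=z_{p_i}$.
\end{enumerate}
If the system has width at most $\ell$, where $\ell\ge2$, then each payoff involves at most $\ell$ strategies. A variable or anchor that occurs in $c$ homogenized constraints occurs in at most $2c$ payoffs, and in $c$ payoffs if there are no guards. Every other strategy occurs in one payoff.

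\begin{lemma}\label{lem:sys}
The supports of the $k$-equilibria of this game are exactly the sets that consist of all anchors and the positive variables of a solution with at most $k-h$ positive variables on each side.
\end{lemma}

\begin{proof}
Given such a solution, give weight $1$ to the anchors and weight $0$ to the alarms and cycles. All strategies have payoff at most $0$, and the played ones have payoff $0$. This is a $k$-equilibrium.

Conversely, consider a $k$-equilibrium. Because of the anchors, both players have non-negative payoff. Suppose that both payoffs are positive. Then no anchor or unguarded variable is played. No guarded variable is played either, since the alarm of its guard pays twice as much. So all alarms have payoff $0$ and are not played. Only cycle strategies remain, and each played one needs its predecessor to be played. Thus a whole cycle is played, which gives each player $k+1$ strategies, a contradiction.

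Hence one player has payoff $0$. The opponent then plays no alarm and no cycle strategy, since this would give a positive payoff to a cycle strategy of the first player. The alarms ensure that the opponent's weights satisfy the homogenized constraints. So the opponent's anchors have a common weight, which is positive because the system is bounded. As anchors are played, the opponent also has payoff $0$, and the same conclusions hold for the first player. Scale both sides so that the anchors have weight $1$. All original constraints then hold, and the guard of a played variable is tight because that variable has payoff $0$. \qed
\end{proof}

\begin{remark}\label{rem:exact}
Given a graph, take a switch $w_v$ for each vertex, the constraint $w_u+w_v\le1$ for each edge $uv$, and $h=1$. The resulting $(3,\infty)$-sparse game has an equilibrium with both supports of size exactly $k$ if and only if the graph has an independent set of size $k-1$. So the variant with prescribed support size is W[1]-hard.
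\end{remark}

\section{One-Sided Sparse Games}\label{sec:seth}

In this section we prove Theorem~\ref{thm:seth}. To match our algorithm, almost every played strategy must represent a free choice among about $k\ell$ options, although no constraint has more than $\ell$ terms.

We let $m$ constraints compete for a shared \emph{block} of $m$ variables, so that together they force one of $m(\ell-2)$ options to be positive. A block is too expensive to use only once, so we reuse it at finer and finer scales. We must also prevent a solution from spreading its weight over several options. Guards achieve this at almost no cost, because they can use the numerical values of the options that the other player chose earlier.

\begin{lemma}\label{lem:selector}
Let $t,m\ge2$ and $\ell\ge3$, and put $T=2t^2m$ and $W=(m(\ell-2))^T$. In $W^{O(1)}$ time one can build a bounded system of width at most $\ell$, with $W$ distinguished switches, such that:
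\begin{enumerate}[(i)]
\item in every solution, some distinguished switch equals $1$;
\item for each distinguished switch, there is a solution in which it is the only distinguished switch equal to $1$, and each side has at most $tm(t+5)$ positive variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=m(\ell-2)$ and $P=T/t=2tm$. Take the complete $M$-ary tree with levels $0,\dots,T$. Split the children of each inner node into $m$ \emph{bundles} of size $\ell-2$. For $0\le p<P$, the levels $pt+1,\dots,pt+t$ form \emph{phase} $p$, and $p(i)$ denotes the phase of level $i$. Even phases belong to side $X$ and odd phases to side $Y$. Define scales by
\[
s_0=\frac1{4m},\qquad \rho_p=\frac{s_p}{4m},\qquad s_{p+1}=\rho_p^{\,t+1}.
\]
Note that $\sum_{p'\ge p}s_{p'}\le2s_p$.

Each node $v$ has a variable $w_v$. If its level is a multiple of $t$, then $w_v$ is a switch. The other levels and their nodes are \emph{ordinary}, and their variables lie on the side of their phase. We require the root to have value $1$, and all variables of the system to be at most $1$. The leaves are the distinguished switches.

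\smallskip\noindent\emph{Blocks.}
Take variables $D_{i,r}$ for $r\in[m]$, where the index $i$ is read modulo $2t$. They lie on the side of level $i$, and we impose $\sum_rD_{i,r}=1$ using partial sums. For a path from the root that enters level $i$ through bundle $r_i$, put
\[
\xi_{i,r}=s_{p(i)}\Bigl(\frac1m-\mathbf 1[r=r_i]\Bigr),\qquad\text{so that}\quad\sum_r\xi_{i,r}=0.
\]
Let $v$ be an inner node on level $i-1$, and let $p=p(i)$. Using the path to $v$, define
\[
\alpha_{v,r}=\frac{1+s_p}{m}-3s_{p+1}+\sum_{\substack{1\le i'<i\\ i'\equiv i\ (\mathrm{mod}\ 2t)}}\xi_{i',r}.
\]
These numbers are at least $1/m-3s_1-2s_0>0$. For every $r\in[m]$ we impose, on the side of level $i$,
\begin{equation}\label{eq:force}
\alpha_{v,r}\,w_v\ \le\ D_{i,r}+s_p\sum_{v'\text{ in bundle $r$ of }v}w_{v'}.
\end{equation}
This constraint has width $\ell$. The variable $w_v$ is available on this side, since it is either in the same phase as its children or a switch.

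\smallskip\noindent\emph{Guards.}
Add a variable $\tau$ to each side, and variables $\lambda_1,\dots,\lambda_{t-1}$ to side $Y$. The \emph{helper} of an ordinary node on level $i$ is $\lambda_i$ if $i<t$. Otherwise it is the variable of the node's ancestor on the ordinary level $i-t$. In both cases the helper lies on the side opposite to the node. Let $R_i=(2M)^i$, and for integers $0\le e<R_i$ let
\[
E_{i,e}(\tau)=\frac{(2e+1)R_i\tau-e(e+1)}{R_i^2}.
\]
This is the line that meets the parabola $\tau^2$ at $e/R_i$ and $(e+1)/R_i$. For every ordinary level $i$, every helper $\lambda$ of a node on that level, and every $0\le e<R_i$, we impose on the side of $\lambda$ the constraint
\begin{equation}\label{eq:guard}
\lambda+s_P\,E_{i,e}(\tau)\le1,
\end{equation}
which has width $3$. If a node $v$ on level $i$ is reached through the children numbered $j_1,\dots,j_i\in\{0,\dots,M-1\}$, let $e(v)$ be the even integer whose digits in base $2M$ are $2j_1,\dots,2j_i$, with the most significant digit first. The guard of an ordinary node $v$ is~\eqref{eq:guard} with its own helper and with $e=e(v)$.

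The tree has at most $2W$ nodes, and $R_T\le W^2$. Also, $\log(1/s_P)\le(2t+2)^P\log(4m)\le W^2\log(4m)$. So the construction takes $W^{O(1)}$ time.

\smallskip\noindent\emph{Proof of (i).}
Fix a solution. We first claim that two ordinary siblings $v\ne v'$ cannot both be positive. They have the same helper, so if both guards are tight, then $E_{i,e(v)}(\tau)=E_{i,e(v')}(\tau)$. As $e(v)$ and $e(v')$ are even, some integer $e$ lies strictly between them. Since $E_{i,e}(\tau)$ is strictly concave in $e$, this integer violates~\eqref{eq:guard}. The claim follows.

Suppose that a switch on level $pt$ equals $1$, where $p<P$. We show by induction on $h=0,\dots,t$ that some node on level $pt+h$ has value at least $1-\rho_p^{\,t+1-h}$. This is clear for $h=0$. Let $v$ be such a node for some $h<t$, and put $\delta=\rho_p^{\,t+1-h}\ge s_{p+1}$. We have $\sum_r\alpha_{v,r}=1+s_p-3ms_{p+1}\le2$. Summing~\eqref{eq:force} over $r$ therefore gives
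\[
\sum_{v'\text{ child of }v}w_{v'}\ \ge\ 1-\frac{3ms_{p+1}+2\delta}{s_p}\ \ge\ 1-\frac{4m\delta}{s_p}\ =\ 1-\rho_p^{\,t-h}\ >\ 0.
\]
If the children are ordinary, then by the claim one of them carries the whole sum. If they are switches, then one of them equals $1$. This completes the induction, and shows that a switch on level $(p+1)t$ equals $1$. Starting from the root, we reach a leaf of value $1$.

\smallskip\noindent\emph{Proof of (ii).}
Let $v_0,\dots,v_T$ be the path to the given leaf. All nodes off the path get value $0$. Set $\tau=e(v_T)/R_T$ on both sides, so that $\lfloor R_i\tau\rfloor=e(v_i)$ for $1\le i\le T$. Since
\[
E_{i,e+1}(\tau)-E_{i,e}(\tau)=2(R_i\tau-e-1)/R_i^2,
\]
the maximum of $E_{i,e}(\tau)$ over $e$ is attained at $e=e(v_i)$, and it lies in $[0,1]$. For each ordinary level $i$, give the helper of $v_i$ the value $1-s_PE_{i,e(v_i)}(\tau)$. This is consistent, as each helper serves only one level. Give the remaining nodes of the path value $1$. All constraints~\eqref{eq:guard} now hold, the guards on the path are tight, and all values on the path lie in $[1-s_P,1]$.

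With the numbers $\xi$ of this path, set
\[
D_{i,r}=\frac1m+\sum_{\substack{1\le i'\le T\\ i'\equiv i\ (\mathrm{mod}\ 2t)}}\xi_{i',r}.
\]
These values are non-negative and sum to $1$ in each block. Constraint~\eqref{eq:force} is trivial when $v$ is off the path. For $v=v_{i-1}$ and $p=p(i)$, the terms with $i'>i$ add up to at least $-2s_{p+1}$, and so
\[
D_{i,r}\ \ge\ \alpha_{v,r}-s_p\mathbf 1[r=r_i]+s_{p+1}.
\]
This gives~\eqref{eq:force} for $r\ne r_i$. It also gives it for $r=r_i$, because $s_pw_{v_i}\ge s_p-s_{p+1}$.

On each side, the positive variables are among at most $T/2=t^2m$ ordinary nodes, $2tm+1$ switches, $2tm$ block variables and partial sums, and $t$ variables $\lambda_i$ and $\tau$. The total is at most $tm(t+5)$. \qed
\end{proof}

We now use several copies of this system to choose a truth assignment. Splitting the variables into groups and listing the assignments of each group is a standard device; see for example~\cite{PW}.

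\begin{lemma}\label{lem:sat}
For all $q\ge3$ and $\delta>0$ there is a $k_0$ with the following property. Given $k\ge k_0$, $\ell\ge3$, and a $q$-CNF formula on at most $(2-\delta)k\log(k\ell)$ variables, one can build in $(k\ell)^{\delta k}$ time an $(\ell,\infty)$-sparse game that has a $k$-equilibrium if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Choose a constant $t\ge2$ with $2t/(t+6)>2-\delta$, and a constant $g\ge q$ to be fixed below. Take $g$ copies of the system of Lemma~\ref{lem:selector} with $m=\lfloor k/(gt(t+6))\rfloor$. As $k\to\infty$, uniformly in $\ell$,
\[
g\lfloor\log W\rfloor=\Bigl(\frac{2t}{t+6}-o(1)\Bigr)k\log(k\ell).
\]
So for large $k$ we can split the variables of the formula into $g$ groups with at most $W$ assignments each. Let the numbers $0,\dots,W-1$ represent the assignments of a group, with repetitions if necessary. Use the same numbers to label the distinguished switches of each copy.

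All further variables lie on side $X$. Put $U=W^2$. For $i,j\in[g]$, take variables with $\sigma_i+\bar\sigma_i=U$ and $\psi_{ij}+\bar\psi_{ij}=U$. For the distinguished switch $w$ with label $c$ in copy $i$, and for every $j\in[g]$, impose
\[
\sigma_i\ge cw,\qquad\bar\sigma_i\ge(U-c)w,\qquad\psi_{ij}+c\bar\sigma_j\ge cUw,\qquad\bar\psi_{ij}+c\sigma_j\ge Uw.
\]
For $w=0$ these constraints are vacuous. For $w=1$ they say that $\sigma_i=c$ and $\psi_{ij}=c\sigma_j$. By Lemma~\ref{lem:selector}(i), in any solution each $\sigma_i$ is a label, and $\psi_{ij}=\sigma_i\sigma_j$.

For each set $Q=\{i_0<\dots<i_{q-1}\}\subseteq[g]$, use partial sums to compute
\[
\chi_Q=\sum_aW^a\sigma_{i_a}\qquad\text{and}\qquad\chi'_Q=\sum_{a,b}W^{a+b}\psi_{i_ai_b}.
\]
In any solution $\chi'_Q=\chi_Q^2$. The base-$W$ digits of an integer $0\le c<W^q$ represent assignments to the groups in $Q$. Whenever these assignments falsify a clause, impose
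\[
\chi'_Q-2c\chi_Q+c^2\ge1.
\]
This constraint has width at most $3$, and it says that the integer $\chi_Q$ differs from $c$. Finally, give each new variable the upper bound $W^{2q}$.

Every solution now represents a satisfying assignment. Conversely, by Lemma~\ref{lem:selector}(ii), a satisfying assignment gives a solution with at most
\[
gtm(t+5)+O_{g,q}(1)\le\frac{t+5}{t+6}\,k+O_{g,q}(1)\le k-1
\]
positive variables on each side, for large $k$. Apply Lemma~\ref{lem:sys} with $h=1$. For large $k$ the construction takes $W^{O(q)}$ time, with an absolute implied constant. Since $W\le(k\ell)^{2k/g}$, a large enough $g$ brings this below $(k\ell)^{\delta k}$. \qed
\end{proof}

To prove Theorem~\ref{thm:seth}, suppose that one of the two algorithms exists, with polynomial factor $|\G|^c$. We may assume $c\ge1$ and $\varepsilon<1$. Put $\delta=\varepsilon/(2c+2)$, and consider a $q$-CNF formula on $N$ variables. In case~(i), keep $\ell$ fixed and take the least $k$ for which Lemma~\ref{lem:sat} applies. In case~(ii), fix $k=k_0$ and take the least $\ell$ for which it applies. In both cases $k\log(k\ell)=(1+o(1))N/(2-\delta)$. So we can decide satisfiability in time
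\[
O\bigl((k\ell)^{(2-\varepsilon+c\delta)k}\bigr)=2^{(\kappa+o(1))N},\qquad\text{where }\ \kappa=\frac{2-\varepsilon+c\delta}{2-\delta}<1.
\]
As $\kappa$ does not depend on $q$, this contradicts SETH.

\section{Two-Sided Sparse Games}\label{sec:eth}

In this section we prove Theorem~\ref{thm:eth}. The block variables of Section~\ref{sec:seth} occur in too many constraints for this purpose. We use instead a gadget that chooses a permutation.

\begin{lemma}\label{lem:perm}
For $m\ge2$, one can build in $m^{O(1)}$ time a bounded system of width at most $4$, with switches $w_{j,r}$ for $j,r\in[m]$, such that:
\begin{enumerate}[(i)]
\item there are $O(m^2)$ constraints, and each variable occurs in $O(m)$ of them;
\item in every solution, for each $j$ some $w_{j,r}$ equals $1$;
\item every permutation matrix $(w_{j,r})$ extends to a solution with at most $5m$ positive variables on each side.
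\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=1/(4m)$. For $j\in[m]$, define the point $q_j=(\theta^j,\theta^{2j})$ and the affine function $L_j(\xi,\zeta)=\zeta-(\theta^{j-1}+\theta^{j+1})\xi+\theta^{2j}$. Then
\[
L_j(q_h)=(\theta^h-\theta^{j-1})(\theta^h-\theta^{j+1}).
\]
This value is non-negative for $h\ne j$, and at most $\theta^{2j}$ for $h>j$. For $h=j$ it is $-\theta^{2j-1}(1-\theta)^2$, which lies between $-1$ and $-m\theta^{2j}$. Hence
\begin{equation}\label{eq:neg}
\sum_{h=j}^mL_j(q_h)<0.
\end{equation}
On side $X$, take pairs of variables $p_1,\dots,p_m\in[0,1]^2$. Using partial sums for the equation, impose
\[
\sum_rp_r=\sum_jq_j,\qquad L_j(p_r)+w_{j,r}\ge0,\qquad\|p_r-q_j\|_\infty\le1-w_{j,r}
\]
for all $j,r\in[m]$. Property~(i) is immediate. For~(iii), set $p_r=q_j$ whenever $w_{j,r}=1$. The positive variables are $m$ switches, $2m$ coordinates, and $2m$ partial sums.

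We prove~(ii) by induction on $j$. Suppose that for each $h<j$ there is an $r_h$ with $w_{h,r_h}=1$. Then $p_{r_h}=q_h$, so the indices $r_h$ are distinct. The other $m-j+1$ points $p_r$ have the same sum as $q_j,\dots,q_m$. Since $L_j$ is affine, \eqref{eq:neg} shows that $L_j(p_r)<0$ for one of them. The switch $w_{j,r}$ is then positive, and so it equals $1$. \qed
\end{proof}

We reduce from \textsc{Subset Sum}. Under ETH there is a $\gamma_0>0$ such that instances with $N$ positive integers of $O(N)$ bits cannot be solved in $O(2^{\gamma_0N})$ time. This follows from the sparsification lemma~\cite{IPZ} and the textbook reduction from $3$-SAT, which uses a constant number of integers and digits per variable and clause.

\begin{lemma}\label{lem:ss}
There is an absolute constant $c>0$ with the following property. Given $\ell\ge4$, $4\le d\le\infty$, $k\ge9$, and a \textsc{Subset Sum} instance with at most $ck\log(\ell\min\{d,k\})$ integers, one can build an $(\ell,d)$-sparse game that has a $k$-equilibrium if and only if the instance has a solution. The time is polynomial in $k$, $\ell$, and the length of the instance.
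\end{lemma}

\begin{proof}
Scale the instance so that the target $\beta$ and the sum of all numbers are at most $1$. If there are at most $T\lfloor\log\mu\rfloor$ numbers, we can split them into $T$ groups and list the subset sums of group $i$ as $a_{i,1},\dots,a_{i,\mu}$, with repetitions if necessary. The task is then to choose one entry from each list so that the total is $\beta$. We give two constructions with $T=\Omega(k)$. The first has $\log\mu=\Omega(\log\ell)$. The second has $\log\mu=\Omega(\log\Delta)$, where $\Delta=\min\{d,k\}$, and is needed only when $\Delta$ exceeds a large constant. The better of the two proves the lemma.

\smallskip\noindent\emph{First construction.}
Let $\mu=\ell-2$ and $T=\lfloor(k-5)/4\rfloor$. With all variables on side $X$ and no guards, impose for $i\in[T]$
\[
\sum_{j=1}^\mu w_{i,j}=1,\qquad\sigma_i=\sigma_{i-1}+\sum_{j=1}^\mu a_{i,j}w_{i,j},\qquad\sigma_0=1,\qquad\sigma_T=1+\beta.
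\]
This system is bounded and has width at most $\ell$. In a solution all $\sigma_i$ are positive, and each list has a positive variable. So the solutions with at most $2T+1$ positive variables correspond exactly to the choices with total $\beta$. Apply Lemma~\ref{lem:sys} with $h=k-2T-1\ge2T+4$. Each variable occurs in at most four constraints. Only $2T+4$ constraints have a constant term, so each anchor occurs in at most three. The game is therefore $(\ell,4)$-sparse.

\smallskip\noindent\emph{Second construction.}
Let $C\ge12$ be a large absolute constant. By Bertrand's postulate there is a prime $\mu$ with $\Delta/(4C)\le\mu^2\le\Delta/C$. Put $m=\mu^2$, and take $\lfloor k/(12m)\rfloor$ copies of the system of Lemma~\ref{lem:perm}. Each copy handles $\mu\lfloor\mu/2\rfloor$ lists, so $T=\Omega(k)$.

Within a copy, give each list its own index $j\in[m]$ and a slope in $\mathbb F_\mu$, using each slope $\lfloor\mu/2\rfloor$ times. Identify the second indices $r\in[m]$ with the points of the plane $\mathbb F_\mu^2$. Identify the $\mu$ entries of a list with the $\mu$ lines of its slope. Take variables $\sigma_0,\dots,\sigma_T\in[0,1]$ on side $X$, with $\sigma_0=0$ and $\sigma_T=\beta$. If list $i$ has index $j$ in its copy, impose for every point $r$
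\[
|\sigma_i-\sigma_{i-1}-a|\le2(1-w_{j,r}),
\]
where $a$ is the entry of list $i$ whose line contains $r$. By Lemma~\ref{lem:perm}(ii), every solution gives a choice of entries with total $\beta$.

Conversely, fix such a choice. In each copy it assigns a line to every list, and we need distinct points on these lines. Consider a family of lists that uses $s$ different lines, and put $s'=\min\{s,\mu\}$. The family has at most $s'\mu/2$ members. Two lines share at most one point, so its lines cover at least $s'\mu-\binom{s'}2\ge s'\mu/2$ points. Hall's theorem therefore provides the distinct points, and we extend this assignment to a permutation. By Lemma~\ref{lem:perm}(iii) we get a solution with at most $6m$ positive variables per copy on each side, including the $\sigma_i$. The total is at most $k/2$.

Apply Lemma~\ref{lem:sys} with $h=\lfloor k/2\rfloor$. The system has width at most $4$, and there are $O(km)$ constraints, so every variable and every anchor occurs in $O(m)$ of them. For $C$ large enough, the game is $(4,d)$-sparse. \qed
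\end{proof}

To prove Theorem~\ref{thm:eth}, fix $\ell$ and $d$. Given an instance with $N$ integers, take the least $k$ for which Lemma~\ref{lem:ss} applies. For large $N$ we have $k\log(\ell\min\{d,k\})\le2N/c$, and the game has size $N^{O(1)}$. With $\gamma=c\gamma_0/4$, an algorithm as in the theorem would solve the instance in $2^{\gamma_0N/2}N^{O(1)}$ time, contradicting ETH.

\section{Games with One Dense Row}\label{sec:dense}

It remains to prove Theorem~\ref{thm:dense}. Deciding whether exactly $\kappa$ of the positive integers $a_1,\dots,a_N$ sum to $\beta$ is W[1]-hard with parameter $\kappa$~\cite{DF}. Add a number $Z>\beta+\sum_ia_i$ to each $a_i$, and add $\kappa Z$ to $\beta$. We may then assume that all $a_i\ge2$, and that every subset with sum $\beta$ has size $\kappa$. Put $k=\kappa+2$.

The game has rows $r_*,r_0,\dots,r_N$ with weights $x_*,x_0,\dots,x_N$, columns $c_0,\dots,c_N$ with weights $y_0,\dots,y_N$, and two more columns $c'$ and $c''$. With $i$ ranging over $[N]$, the payoffs are
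\begin{gather*}
\pi_{r_*}=\sum_{i=1}^Na_iy_i-(\beta-1)y_0,\qquad\pi_{r_0}=y_0,\qquad\pi_{r_i}=y_i,\\
\pi_{c_0}=x_*+x_0,\qquad\pi_{c_i}=x_i,\qquad\pi_{c'}=2x_*,\qquad\pi_{c''}=2x_0.
\end{gather*}
Each of $c'$ and $c''$ feeds a cycle as in Section~\ref{sec:sys}. Apart from $\pi_{r_*}$, the game is $(2,2)$-sparse. Its graph is a tree with two disjoint cycles attached by single edges, so it is planar and has treewidth two.

\begin{lemma}
This game has a $k$-equilibrium if and only if $\sum_{i\in I}a_i=\beta$ for some $I\subseteq[N]$.
\end{lemma}

\begin{proof}
Given $I$, set $x_*=x_0=1/2$, $y_0=1$, and $x_i=y_i=1$ for $i\in I$, with all other weights zero. Every played strategy has payoff $1$, and no strategy has more. This is a $k$-equilibrium.

Conversely, take a $k$-equilibrium. Every strategy has a positive coefficient in some payoff that has no negative coefficients. So both players have positive payoff, and we scale these payoffs to $1$. If $y_0=\dots=y_N=0$, then none of $r_*,r_0,\dots,r_N$ is played, and hence neither $c'$ nor $c''$ is. A whole cycle is then played, which exceeds the bound $k$. So some $y_i$ is positive.

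For $i\ge1$, $y_i>0$ implies $x_i=1$, which in turn implies $y_i=1$. If $y_0=0$, this gives $\pi_{r_*}\ge2$, which is impossible. Thus $c_0$ is played and $x_*+x_0=1$. The columns $c'$ and $c''$ force $x_*,x_0\le1/2$, so both $r_*$ and $r_0$ are played. It follows that $y_0=1$ and $\pi_{r_*}=1$. That is, $\sum_{i\ge1}a_iy_i=\beta$ with all $y_i\in\{0,1\}$. \qed
\end{proof}

The game can be built in polynomial time, so Theorem~\ref{thm:dense} follows.

\end{document}
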